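\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[round,authoryear]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{defn}{Definition}
\newtheorem{fact}{Fact}
\newtheorem{claim}{Claim}

\title{\bf Pareto efficient multi-unit auctions:\\ single-dimensional types without quasilinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the sale of $k$ identical units to $n$ bidders who have positive income effects and whose private information is a single number. For two bidders, \citet{Baisa20} constructed a mechanism that is Pareto efficient, dominant strategy incentive compatible, individually rational and free of subsidies. We settle the case of more bidders: such a mechanism exists on every single-dimensional domain if and only if $n\le2$ or $k\le2$. With three or more bidders and units, existence can fail for arbitrarily small income effects, even if subsidies are allowed as long as the seller runs no deficit. Existence returns for all $n$ and $k$ if the income effect is small relative to the sensitivity of demand to the type. Our mechanisms for indivisible units apply the generalized VCG mechanism of \citet{MM20} one unit at a time. For a divisible good and an isoelastic cost of payment, we give an explicit mechanism for any number of bidders, based on a random walk in the plane.
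\end{abstract}

\section{Introduction}

The multi-unit auction of \citet{Vickrey61} awards identical units to the highest marginal bids and charges each winner the bids she displaces. With quasilinear preferences, it is dominant strategy incentive compatible (DSIC), Pareto efficient and individually rational (IR), and it pays no subsidy. Following \citet{MM20}, we call a mechanism with these four properties {\em desirable}.

Under quasilinearity, what a bidder would pay for one more unit does not depend on what she has paid already. This is hard to accept in large sales. A firm that spends its cash on a first block of spectrum must borrow to buy a second, and so it bids less for the second when the first is expensive.

Once such income effects are allowed, the known results for bidders who want several units are mostly negative \citep{KS16,Baisa20}. These results rely on rich private information. \citet{Baisa20} discovered that if each bidder's type is a single number, then a desirable mechanism exists for two bidders and any number of units. His construction is specific to two bidders. To our knowledge, the following question has remained open.
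\begin{quote}
{\sl If types are single-dimensional and income effects are positive, does a desirable mechanism exist when there are three or more bidders?}
\end{quote}

\subsection{Single-dimensional types}

In a single-dimensional domain, a bidder's possible preferences are ordered, and a higher type is willing to pay more for each additional unit. The seller knows the form of the income effect but not the type. For instance:
\begin{itemize}
\item The interest rates a firm faces are public, but the profitability of its business is private.
\item The value of a unit to a utility company is roughly known, but the quantity it needs is private.
\end{itemize}
These domains are the natural place to look for a Vickrey auction with income effects. With {\em hard} public budgets and a single private value per unit, the clinching auction of \citet{DLN12} is desirable for any number of bidders. One might therefore expect a positive answer.

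\subsection{Summary and intuition of results}

The answer depends on the number of units. A desirable mechanism always exists for two units, however many bidders there are (Theorem \ref{th:two}). With at least three bidders and three units, it may not exist (Theorem \ref{th:imp}). The failure occurs for arbitrarily small income effects, and it persists if no subsidy is weakened to no deficit. On the other hand, a desirable mechanism exists for all $n$ and $k$ if the income effect is small compared with the rate at which willingness to pay rises with the type (Theorem \ref{th:mod}). Large income effects need not be fatal either: Theorem \ref{th:walk} gives a desirable mechanism for a divisible good and any number of bidders with utility $\theta x-t^\gamma$, for every $\gamma>1$.

Our starting point is an idea of \citet{MM20}. They study {\em dichotomous} preferences, where a bidder either gets an acceptable bundle or does not. They treat her willingness to pay at a fixed reference payment as a valuation and run the VCG mechanism. This generalized VCG (GVCG) mechanism is DSIC because her choice is binary. It is efficient under positive income effects because a winner's willingness to sell is at least her bid.

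A bidder who wants several units is not dichotomous, but each of her decisions to take {\em one more unit} is. We apply their argument to each such decision, taking the price of the earlier units as the reference payment. That price depends on the other bidders' types, so bids and prices must be found together, as in \citet{Baisa20}.

The same dependence explains the impossibility. A stronger third bidder makes the second bidder poorer. The second bidder then competes less hard, which leaves the first bidder richer. The first bidder may then outbid the third. So a bidder can lose a unit by reporting a higher type.

\section{Preliminaries}

There are $n\ge2$ bidders and $k\ge1$ identical indivisible units. An outcome for a bidder is a pair $(q,t)$, where $q\in\{0,\dots,k\}$ is her quantity and $t\in\mathbb R$ is her payment. An allocation is feasible if $\sum_iq_i\le k$.

\subsection{Classical preferences}

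A complete, transitive and continuous preference over outcomes is {\bf classical} if paying less is strictly better, more units are weakly better, and every change in quantity can be offset by a finite change in payment. The {\bf willingness to pay (WP)} for the $q$-th unit at $t$ is the number $d_q(t)\ge0$ such that $(q,t+d_q(t))$ is indifferent to $(q-1,t)$. Note that $t+d_q(t)$ is increasing in $t$.

\begin{defn}
A {\bf single-dimensional domain} for bidder $i$ is a family of classical preferences, indexed by a type $\theta\in[0,\infty)$, whose WP functions $d_{iq}(t,\theta)$ are continuous and satisfy:
\begin{enumerate}
\item {\bf Single crossing.} $d_{iq}(t,0)=0$, and $d_{iq}$ is strictly increasing in $\theta$.
\item {\bf Declining demand.} $d_{iq}$ is nonincreasing in $q$.
\item {\bf Positive income effect.} $d_{iq}$ is nonincreasing in $t$.
\end{enumerate}
The domain is {\bf strict} if the last two properties hold strictly for $\theta>0$. Its {\bf income effect is at most $\varepsilon$} if $|d_{iq}(t,\theta)-d_{iq}(t',\theta)|\le\varepsilon|t-t'|$ for all $q,t,t',\theta$.
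\end{defn}

Different bidders may have different domains. A leading example is the utility function
\begin{equation}\label{eq:sep}
\alpha_1(\theta)+\dots+\alpha_q(\theta)-c(t),
\end{equation}
where $\alpha_1\ge\dots\ge\alpha_k$ are marginal values and the cost of payment $c$ is a convex increasing bijection of $\mathbb R$ with $c(0)=0$. Put $G=c^{-1}$ and $g(p,w)=G(p+w)-G(p)$. Then $d_q(t,\theta)=g(c(t),\alpha_q(\theta))$. For $w\ge0$, the function $g$ is nonincreasing in $p$ and increasing in $w$.

\subsection{Domains and mechanisms}

A mechanism assigns a feasible allocation and payments to each type profile $\theta=(\theta_1,\dots,\theta_n)$.

\begin{defn}
A mechanism is {\bf desirable} if it has the following properties at every profile.
\begin{enumerate}
\item {\bf DSIC.} No bidder strictly prefers the outcome of another report.
\item {\bf Pareto efficiency.} No feasible allocation and payments make every bidder weakly better off and weakly raise $\sum_it_i$, with at least one comparison strict.
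\item {\bf IR.} Each bidder weakly prefers her outcome to $(0,0)$.
\item {\bf No subsidy.} $t_i\ge0$ for all $i$.
\end{enumerate}
It has {\bf no deficit} if $\sum_it_i\ge0$ at every profile.
\end{defn}

We use a standard test of efficiency. Given outcomes $(q_i,t_i)$, let $H_i(q)$ be the payment at which bidder $i$ finds $q$ units exactly as good as $(q_i,t_i)$. Her {\bf compensated marginal values} are
\[
\mu_{iq}=H_i(q)-H_i(q-1)=d_{iq}(H_i(q-1),\theta_i)\ge0.
\]
Thus $\mu_{i,q_i}$ is her willingness to sell her last unit, and $\mu_{i,q_i+1}$ is her WP for another.

\begin{fact}\label{f:eff}
The values $\mu_{iq}$ are nonincreasing in $q$. The outcomes are Pareto efficient if and only if $\sum_iH_i(q_i')\le\sum_iH_i(q_i)=\sum_it_i$ for every feasible allocation $q'$.
\end{fact}

The first statement follows from declining demand, positive income effect and $H_i(q)\ge H_i(q-1)$. The second holds because bidder $i$ weakly prefers $(q_i',t_i')$ to her outcome exactly when $t_i'\le H_i(q_i')$, and strictly prefers it exactly when this inequality is strict. Neither statement uses single crossing.

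\subsection{A motivating example}\label{sec:ex}

This informal example shows what can go wrong. There are three units and three bidders with utility \eqref{eq:sep}. Each has $6$ in cash and borrows beyond it, so that $G(p)=p-0.1\max(p-6,0)$. Bidder 1 has marginal values $(8,6.55,0)$, and bidder 2 has $(8,5,0)$. Bidder 3 has either $(6,0,0)$ or $(6,2,0)$.

The price of bidder 1's first unit is the lowest value at which she would win it. To find it, imagine that she wants only one unit. She then competes with bidder 2's WP for a second unit. That WP depends on the price of bidder 2's first unit, which is set by bidder 3's second value.

\begin{center}
\begin{tabular}{|l|c|c|}
\hline
Values of bidder 3 & $(6,0,0)$ & $(6,2,0)$\\
\hline\hline
Price of 2's first unit when 1 wants one unit & $0$ & $2$\\
WP of 2 for a second unit in that case & $5$ & $4.9$\\
Price of 1's first unit & $5$ & $4.9$\\
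WP of 1 for a second unit & $5.995$ & $6.005$\\
\hline
\end{tabular}
\end{center}

At the actual profile, bidders 1 and 2 each take a unit, and bidders 1 and 3 compete for the last one. Bidder 3 values it at $6$. She wins it with the lower report and loses it with the higher one. So her higher type gains by imitating her lower type.

\section{The results}

All proofs are in the appendix.

\subsection{An impossibility result}

The example supposes a particular way of setting prices. Our first result shows that no other way helps.

\begin{theorem}[Impossibility]\label{th:imp}
Let $n\ge3$, $k\ge3$ and $\varepsilon>0$. There is a strict single-dimensional domain, common to all bidders and with income effect at most $\varepsilon$, on which no mechanism is DSIC, Pareto efficient, IR and has no deficit. In particular, no desirable mechanism exists on it.
\end{theorem}

The domain has the form \eqref{eq:sep}, with a small interest rate on large payments. We assume no anonymity or continuity of the mechanism. As in \citet{MM20}, the proof determines payments by moving one bidder at a time to other types. Here those types must all lie on one increasing path, and we must also exclude subsidies that could offset the income effects.

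\subsection{Positive income effect and possibility}

Suppose bidder $i$ faces a price $p_{iq}(\theta_{-i})\ge0$ for her $q$-th unit. Define her total prices and her {\bf bids} by
\[
P_{iq}=p_{i1}+\dots+p_{iq},\qquad P_{i0}=0,\qquad b_{iq}(\theta)=d_{iq}\big(P_{i,q-1}(\theta_{-i}),\theta_i\big).
\]
Each bid is a WP at a reference payment that the bidder cannot influence. Bids are nonincreasing in $q$.

\begin{defn}\label{def:step}
A mechanism is a {\bf stepwise GVCG mechanism} if there are such prices for which, at every profile,
\begin{enumerate}
\item[(a)] the $k$ units go to the $k$ highest bids, with ties broken in some way;
\item[(b)] $b_{iq}\ge p_{iq}$ for $q\le q_i$, and $b_{iq}\le p_{iq}$ for $q>q_i$;
\item[(c)] bidder $i$ pays $P_{i,q_i}$.
\end{enumerate}
\end{defn}

The Vickrey auction has this form when preferences are quasilinear, and so does the GVCG mechanism when $k=1$.

\begin{prop}\label{p:step}
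Every stepwise GVCG mechanism is desirable.
\end{prop}

It remains to find prices that satisfy (b). This is always possible when the chain in Section \ref{sec:ex} has no room to form.

\begin{theorem}[Possibility]\label{th:two}
If $k\le2$ or $n=2$, a stepwise GVCG mechanism exists for all single-dimensional domains.
\end{theorem}

The new case is $k=2$ with $n\ge3$. There, the two bidders with the highest WP for a first unit compete, and the third highest WP acts as a reserve price. Existence for $k=1$ is due to \citet{SS08} and \citet{Sakai08}, and existence for $n=2$ is due to \citet{Baisa20}. We include short proofs of those cases so that the following classification is self-contained.

\begin{cor}
A desirable mechanism exists for all single-dimensional domains if and only if $n=2$ or $k\le2$. The same is true if no subsidy is replaced by no deficit.
\end{cor}

In the example, bidder 3's type changed without changing her WP for a first unit. If every WP responds to the type, moderate income effects cannot overturn that response.

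\begin{theorem}[Moderate income effects]\label{th:mod}
Let $n$ and $k$ be arbitrary. Suppose the bidders have single-dimensional domains and there are $0<\ell\le L$ such that, for all $i$, $q$, $t$ and $\theta'>\theta$,
\[
\ell(\theta'-\theta)\le d_{iq}(t,\theta')-d_{iq}(t,\theta)\le L(\theta'-\theta).
\]
If the income effect is at most $\varepsilon\le\ell/(8kL)$, then a stepwise GVCG mechanism exists.
\end{theorem}

The bound does not depend on $n$, and the prices are the fixed point of a contraction. For instance, let $\alpha_q(\theta)=\theta a_q$ in \eqref{eq:sep}, with $a_k>0$. The theorem applies whenever the slope of $c$ stays between $1$ and $1+a_k/(8ka_1)$.

\subsection{Tightness of results}

Theorem \ref{th:imp} shows that the hypothesis of Theorem \ref{th:mod} cannot be replaced by a bound on the income effect alone. Conversely, one may ask whether many bidders can ever be accommodated when income effects are large. They can, in a natural model with a divisible good.

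One unit of the good is for sale. Bidder $i$ receives $x_i\ge0$, where $\sum_ix_i\le1$, and has utility $\theta_ix_i-t_i^\gamma$ for a known $\gamma>1$. In this model all payments, including those in a Pareto improvement, are nonnegative. One may also read $x_i$ as the chance that a risk averse bidder wins a single object.

\begin{defn}
Let $Y_1,\dots,Y_n$ have the gamma density $y^{\gamma-1}e^{-y}/\Gamma(\gamma)$, and let $e_1,\dots,e_n$ be uniform unit vectors in the plane, all independent. Given the reports, put $z_i=\theta_i^{1/(\gamma-1)}$, $Z_i=\sqrt{z_iY_i}\,e_i$ and
\[
\rho_i=\Big(\big|\textstyle\sum_{j\ne i}Z_j\big|^2\big/Y_i\Big)^{\gamma-1}.
\]
The {\bf random walk auction} sets
\[
x_i=\Pr(\rho_i<\theta_i)=\Pr\Big(|Z_i|>\big|\textstyle\sum_{j\ne i}Z_j\big|\Big),\qquad t_i^\gamma=\mathbb E\big[\rho_i\mathbf 1\{\rho_i<\theta_i\}\big].
\]
\end{defn}

The mechanism is deterministic, since the random variables only serve to define it. Each bidder contributes one step to a walk. Her share is the probability that her step is longer than the net displacement of all the other steps. For two bidders and $\gamma=2$, this gives $x_1=s^2(3-2s)$ with $s=\theta_1/(\theta_1+\theta_2)$.

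\begin{theorem}[Isoelastic costs]\label{th:walk}
For every $n\ge2$ and $\gamma>1$, the random walk auction is feasible and desirable.
\end{theorem}

Incentives again come from binary choices, because each bidder faces an average of take-it-or-leave-it offers. The gamma distribution is chosen so that all active bidders end up with the same marginal rate of substitution.

\medskip\noindent{\sc Remark.} Two questions are not settled here. Our proof of Theorem \ref{th:imp} uses no deficit, and we do not know whether unlimited subsidies restore existence on every domain. We also do not know whether Theorem \ref{th:walk} extends to all convex costs.

\section{Related Literature}

The closest paper is \citet{Baisa20}. The single-dimensional model is his. So are the observation that payments for earlier units make later bids interdependent and the use of a fixed point to resolve this. He proves existence for two bidders, and impossibility under no deficit for multi-dimensional types. To our knowledge, his results for more bidders with single-dimensional types either impose an extra monotonicity requirement on allocations or, in an earlier version, sell two units with the help of subsidies. Theorem \ref{th:imp} needs neither a second dimension nor an extra requirement, and Theorem \ref{th:two} needs no subsidies.

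The GVCG mechanism originates with \citet{SS08} and \citet{Sakai08}. \citet{MM20} extend it to dichotomous preferences, and Proposition \ref{p:step} is their argument applied to each unit. For unit demand, \citet{DG85} give a desirable mechanism, which is characterized by \citet{MS15} and \citet{KMS26}. \citet{KS16} show that multi-demand preferences destroy this result. Fact \ref{f:eff} is the familiar use of Hicksian valuations, as in \citet{BJKT23}. The threshold prices in Theorem \ref{th:mod} are those of Vickrey auctions for interdependent values \citep{Maskin92,Ausubel99}, except that our interdependence is endogenous.

For hard public budgets, \citet{DLN12} obtain a desirable mechanism with constant marginal values. \citet{LM12} and \citet{GMP15} show impossibility with declining marginal values. Hard budgets are not classical preferences, and these results do not cover our domains. Convex costs of payment appear in \citet{GOS16}, who study revenue. The identity that makes the random walk auction feasible is due to \citet{Bernardi13}. We know of no earlier use of it in auction design.

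\appendix
\section{Proofs}

\subsection{Proof of Theorem \ref{th:imp}}

We may assume $\varepsilon\le1/10$. We first prove impossibility on a family that satisfies single crossing only weakly. In the last step we perturb it.

\medskip\noindent{\sc The family.} Use utility \eqref{eq:sep} with
\[
G(p)=p-\varepsilon\max(p-6,0).
\]
We write a vector of marginal values by listing its nonzero entries, and $8^j$ stands for $j$ entries equal to $8$. As $\theta$ rises from $0$ to some $\bar\theta$, let $\alpha(\theta)$ move at unit speed along the polygonal path
\[
0\to(6)\to(6,2)\to(8,2)\to(8^2)\to(8^3)\to\dots\to(8^{k-1}).
\]
For $k=3$, the path ends at $(8^2)$. Let $\alpha$ be constant after $\bar\theta$. Exactly one coordinate rises on each segment, and we identify types in $[0,\bar\theta]$ with points of the path.

Define $a\in(6,7)$ by $(1-\varepsilon)a+\varepsilon=6-\varepsilon^2/4$. Direct calculation gives
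\begin{equation}\label{eq:g}
g(0,5)=5,\quad g(\tfrac32,5)=5-\tfrac\varepsilon2,\quad g(5,a)=6-\tfrac{\varepsilon^2}4,\quad g(5-\tfrac\varepsilon2,a)=6+\tfrac{\varepsilon^2}4.
\end{equation}
We will use four types on the path:
\[
x=(8,a),\qquad y=(8^{k-2},5),\qquad z^-=(6-\varepsilon^2/8),\qquad z^+=(6,2).
\]
Bidders $4,\dots,n$ always have type $0$, and we omit them from the notation.

Suppose a mechanism on $[0,\bar\theta]^n$ is DSIC, Pareto efficient, IR and has no deficit. Let $U_i\ge0$ be bidder $i$'s utility under truthful reporting. Let $\alpha_{iq}$ be her marginal values, and put $A_i(q)=\alpha_{i1}+\dots+\alpha_{iq}$. Since $H_i(q)=G(A_i(q)-U_i)$, we have
\begin{equation}\label{eq:mu}
\mu_{iq}=g\big(A_i(q-1)-U_i,\ \alpha_{iq}\big)\in\big[(1-\varepsilon)\alpha_{iq},\ \alpha_{iq}\big],
\qquad \mu_{i1}=\alpha_{i1}\ \text{ if }\alpha_{i1}\le6.
\end{equation}

Let $\kappa_{iq}$ be the $(k+1-q)$-th highest compensated marginal value among $i$'s rivals. Efficiency implies
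\begin{equation}\label{eq:E}
\mu_{iq}>\kappa_{iq}\ \Rightarrow\ q_i\ge q,\qquad\qquad \mu_{iq}<\kappa_{iq}\ \Rightarrow\ q_i<q.
\end{equation}
Indeed, if the first implication fails, then either a unit is unsold or the rivals hold at least $k+1-q$ units. In the latter case, some rival's last unit has compensated value at most $\kappa_{iq}$. Giving that unit, or the unsold one, to $i$ contradicts Fact \ref{f:eff}. If the second implication fails, the rivals hold at most $k-q$ units. Some rival's next unit then has compensated value at least $\kappa_{iq}$, and giving her $i$'s last unit contradicts Fact \ref{f:eff}.

Next fix $\theta_{-i}$. Take types $\theta'<\theta''$ on one segment, between which $\alpha_r$ rises by $\Delta$. The two incentive constraints give
\[
\Delta\,\mathbf 1\{q_i(\theta')\ge r\}\le U_i(\theta'')-U_i(\theta')\le\Delta\,\mathbf 1\{q_i(\theta'')\ge r\}.
\]
So $U_i$ is continuous and nondecreasing in $\theta_i$, and we have the envelope formula
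\begin{equation}\label{eq:I}
U_i(\theta)=U_i(0,\theta_{-i})+\sum_{r=1}^k\int_0^{\theta_i}\mathbf 1\{q_i(s,\theta_{-i})\ge r\}\,d\alpha_r(s).
\end{equation}

\begin{claim}\label{c:free}
If at most $k$ of all the marginal values $\alpha_{jr}$ are positive at $\theta$, then $U_i(0,\theta_{-i})=0$ for every $i$.
\end{claim}
\begin{proof}
The hypothesis continues to hold when $\theta_i$ is lowered. At any such profile, if $\alpha_{ir}>0$, then $i$'s rivals have at most $k-r$ positive values. So $\kappa_{ir}=0$, and $q_i\ge r$ by \eqref{eq:E}. Hence, at $\theta$, we have $A_i(q_i)=A_i(k)$, and \eqref{eq:I} gives $U_i=U_i(0,\theta_{-i})+A_i(k)$. Therefore $c(t_i)=-U_i(0,\theta_{-i})\le0$ for every $i$. No deficit forces all payments to be zero.
\end{proof}

\begin{claim}\label{c:cross}
Fix $\theta_{-i}$, and let $\theta'<\theta''$ lie on a segment along which $\alpha_r$ rises. Suppose $A_i(r-1)-U_i\ge p$ at $\theta'$. Suppose also that $\kappa_{ir}\ge\kappa>g(p,\alpha_r(\theta''))$ throughout $[\theta',\theta'']$, for a constant $\kappa$. Then $\mu_{ir}\le g(p,\alpha_r(\theta''))$ at $\theta''$.
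\end{claim}
\begin{proof}
Let $\theta^*$ be the largest type in $[\theta',\theta'']$ with $U_i(\theta^*)=U_i(\theta')$. Since $A_i(r-1)$ is constant on the segment, \eqref{eq:mu} gives $\mu_{ir}\le g(p,\alpha_r(\theta''))<\kappa$ at $\theta^*$. If $\theta^*<\theta''$, then by continuity $\mu_{ir}<\kappa$ slightly above $\theta^*$ as well. There $q_i<r$ by \eqref{eq:E}, so $U_i$ stays constant by \eqref{eq:I}. This contradicts the choice of $\theta^*$.
\end{proof}

\noindent{\sc Step 1.} We show that bidder 3 gets nothing at $(x,y,z^+)$.

Give bidder 3 type $z^+$, and give bidder 1 type $(s)$ with $5-\varepsilon/2<s<6$. Whatever bidder 2 reports, her rivals' positive compensated values are $6$, $s$ and a number in $[3/2,2]$, by \eqref{eq:mu}. So $\kappa_{2,k-1}=s$ and $\kappa_{2,k-2}\ge3/2$. By Claim \ref{c:free}, bidder 2's utility at type $0$ is zero.

Let $y'$ be the start of the segment containing $y$. Thus $y'=(8,2)$ if $k=3$, and $y'=(8^{k-2})$ otherwise. As bidder 2's type moves from $0$ to $y'$, she does not receive unit $k-2$ while its marginal value is below $3/2$. She never receives unit $k-1$, whose marginal value is at most $2$. So \eqref{eq:I} gives $A_2(k-2)-U_2\ge3/2$ at $y'$. By Claim \ref{c:cross} and \eqref{eq:g}, at type $y$ we have $\mu_{2,k-1}\le5-\varepsilon/2<s$.

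Hence, at $((s),y,z^+)$, bidder 1's rivals have at most $k-1$ compensated values that are at least $s=\mu_{11}$. By \eqref{eq:E} she receives a unit, and by IR $c(t_1)\le s$. Type $x$ can report $(s)$, so $U_1(x,y,z^+)\ge8-s$. Letting $s\downarrow5-\varepsilon/2$ and using \eqref{eq:g}, we find that at $(x,y,z^+)$,
\[
\mu_{11}\ge\mu_{12}\ge g(5-\varepsilon/2,a)>6.
\]
Also, $\mu_{2r}\ge8(1-\varepsilon)>6$ for $r\le k-2$. So $\kappa_{31}>6=\mu_{31}$, and $q_3=0$.

\medskip\noindent{\sc Step 2.} We show that bidder 3 gets a unit at $(x,y,z^-)$.

Give bidder 3 type $z^-$, and give bidder 1 type $(s)$ with $s<5$. Bidder 2's rivals have at most two positive values, so $\kappa_{2r}=0$ for $r\le k-2$, whatever she reports. By \eqref{eq:E} and \eqref{eq:I}, $U_2\ge A_2(k-2)$ at type $y$. Hence $\mu_{2,k-1}\ge g(0,5)=5$. So $\kappa_{11}\ge5>s$, and bidder 1 gets nothing at $((s),y,z^-)$.

Now fix the types $y$ and $z^-$ of bidders 2 and 3. They have $k$ positive values in total, so bidder 1's utility at type $0$ is zero by Claim \ref{c:free}. Whatever she reports, $\kappa_{12}\ge6-\varepsilon^2/8$. In particular, she does not receive a second unit while its marginal value is at most $2$. By \eqref{eq:I}, $U_1\le3$ at type $(8,2)$, that is, $A_1(1)-U_1\ge5$. By Claim \ref{c:cross} and \eqref{eq:g}, at type $x$ we have $\mu_{12}\le6-\varepsilon^2/4$.

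At $(x,y,z^-)$ we also have $\mu_{2,k-1}\le5$. So bidder 3's rivals have at most $k-1$ compensated values that are at least $\mu_{31}=6-\varepsilon^2/8$. Thus $q_3\ge1$.

\medskip\noindent{\sc Step 3.} Let $t^-$ and $t^+$ be bidder 3's payments at $(x,y,z^-)$ and $(x,y,z^+)$. The incentive constraints of $z^-$ and $z^+$ imply
\[
6-\varepsilon^2/8-c(t^-)\ge-c(t^+)\ge6-c(t^-),
\]
a contradiction.

\medskip\noindent{\sc Step 4.} We pass to a strict domain. For $\delta\in(0,1]$ and a standard normal variable $\xi$, put
\[
\alpha_q^\delta(\theta)=\alpha_q(\theta)+\delta\theta(k+1-q),\qquad G_\delta(p)=\mathbb E\big[G(p+\delta\xi)-G(\delta\xi)\big].
\]
The function $G_\delta$ is smooth and strictly concave, vanishes at $0$, and has slope in $(1-\varepsilon,1)$. As $\delta\to0$, both $G_\delta$ and its inverse $c_\delta$ converge uniformly, to $G$ and $c$ respectively. With these data, \eqref{eq:sep} defines a strict single-dimensional domain. Its income effect is at most $\varepsilon$, because
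\[
\frac{\partial d_q}{\partial t}=\frac{G_\delta'(c_\delta(t)+\alpha_q^\delta)}{G_\delta'(c_\delta(t))}-1\in(-\varepsilon,0].
\]

Suppose that every one of these domains admits a mechanism with the four properties. Restrict the mechanisms to $[0,\bar\theta]^n$. IR bounds all payments from above, uniformly in $\delta$, and no deficit then bounds them from below. By Tychonoff's theorem, the mechanisms converge at every profile along a subnet with $\delta\to0$.

Each of the four properties is a family of weak inequalities that are continuous in $\delta$ and in finitely many outcomes. For efficiency, this follows from Fact \ref{f:eff}. So the limit has the four properties on the unperturbed family, contradicting Step 3. Hence one of the strict domains admits no such mechanism. \qed

\subsection{Proof of Proposition \ref{p:step}}

Bidder $i$ is indifferent between $(q-1,P_{i,q-1})$ and $(q,P_{i,q-1}+b_{iq})$. So, by (b), the outcomes $(q,P_{iq})$ get weakly better as $q$ rises to $q_i$ and weakly worse afterwards. She therefore receives a best element of a list that does not depend on her report and contains $(0,0)$. This gives DSIC and IR. No subsidy holds because prices are nonnegative.

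It also follows that $H_i(q)\le P_{iq}$ for all $q$, with equality at $q_i$. Hence $\mu_{i,q_i+1}=b_{i,q_i+1}$ if $q_i<k$. If $q_i\ge1$, positive income effect gives
\[
\mu_{i,q_i}=d_{i,q_i}(H_i(q_i-1),\theta_i)\ge d_{i,q_i}(P_{i,q_i-1},\theta_i)=b_{i,q_i}.
\]
By (a) and the monotonicity in Fact \ref{f:eff}, the units go to the $k$ highest compensated marginal values. These values are nonnegative, so the allocation maximizes $\sum_iH_i$ and is Pareto efficient. \qed

\subsection{Proof of Theorem \ref{th:two}}

We use the theorem of \citet{Tarski55} that an order-preserving map of a complete lattice into itself has a fixed point. It applies in particular to the composition of two order-reversing maps. Write $v_i=d_{i1}(0,\theta_i)$.

\medskip\noindent{\sc Case 1: $k=1$.} Set $p_{i1}=\max_{j\ne i}v_j$.

\medskip\noindent{\sc Case 2: $k=2$ and $n\ge3$.} For $t,v\ge0$, define
\[
\beta_i(t,v)=\sup\{d_{i2}(t,s):s\ge0,\ d_{i1}(0,s)\le v\}.
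\]
This function is nonincreasing in $t$, is nondecreasing in $v$, and takes values in $[0,v]$. By single crossing, $\beta_i(t,v_i)=d_{i2}(t,\theta_i)$.

Fix a pair $\{i,j\}$ and a reserve price $r\ge0$. The nondecreasing functions $\phi$ on $[r,\infty)$ with $r\le\phi(v)\le v$ form a complete lattice under the pointwise order. We seek two such functions satisfying
\begin{equation}\label{eq:phi}
\phi^r_{ij}(v)=\inf\big\{w\ge r:\ w\ge\beta_j(\phi^r_{ji}(w),v)\big\}
\end{equation}
and the same equation with $i$ and $j$ exchanged.

For any $\phi^r_{ji}$ in the lattice, the set in \eqref{eq:phi} contains $v$, and it contains every number above any of its members. It shrinks when $v$ rises and expands when $\phi^r_{ji}$ rises. So \eqref{eq:phi} defines an order-reversing map of the lattice into itself, and Tarski's theorem gives a solution of the two equations. Fix one solution for each pair and each $r$.

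Rank the bidders by $v_i$, breaking ties by index. For bidder $i$, let $j$ be her highest-ranked rival, and let $r$ be the value of her second-ranked rival. Set
\[
p_{i1}=\phi^r_{ij}(v_j),\qquad p_{i2}=v_j.
\]
These prices depend only on $\theta_{-i}$.

Fix a profile, name the three highest-ranked bidders $1,2,3$, and put $r=v_3$. Then $b_{11}=v_1\ge v_2\ge p_{11}$ and $b_{22}\le v_2\le p_{22}$. Every bidder other than 1 and 2 has both bids at most $v_2$ and both prices at least $v_2$. It remains to compare
\[
b_{12}=\beta_1(\phi^r_{12}(v_2),v_1)\qquad\text{with}\qquad b_{21}=v_2=p_{12}.
\]
If $b_{12}>v_2$, give both units to bidder 1. In this case $v_2$ lies outside the set defining $p_{21}=\phi^r_{21}(v_1)$, so $b_{21}\le p_{21}$. If $b_{12}\le v_2$, give one unit each to bidders 1 and 2. In this case $v_2$ lies in that set, so $b_{21}\ge p_{21}$. Conditions (a) and (b) hold in both cases.

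\medskip\noindent{\sc Case 3: $n=2$.} Let $\{i,j\}=\{1,2\}$. Let $\mathcal L_i$ be the complete lattice of tuples of nondecreasing functions of $\theta_j$ with
\[
0=P_{i0}\le P_{i1}\le\dots\le P_{ik}\le k\,d_{j1}(0,\theta_j).
\]
Given $P_j\in\mathcal L_j$, define $P_i$ recursively. With $P=P_{i,q-1}(\theta_j)$, set
\begin{equation}\label{eq:n2}
P_{iq}(\theta_j)=P+\inf_{s\ge0}\max\big\{d_{iq}(P,s),\ d_{j,k+1-q}(P_{j,k-q}(s),\theta_j)\big\}.
\end{equation}
Taking $s=0$ shows that the increment lies in $[0,d_{j1}(0,\theta_j)]$. Since $P+d_{iq}(P,s)$ increases with $P$, induction on $q$ shows that $P_{iq}$ is nondecreasing in $\theta_j$ and nonincreasing in $P_j$. So \eqref{eq:n2} is an order-reversing map from $\mathcal L_j$ to $\mathcal L_i$. Tarski's theorem gives $(P_1,P_2)$ satisfying it for both bidders.

At $s=\theta_i$, the two terms in the maximum are $b_{iq}$ and $b_{j,k+1-q}$. The first term is increasing in $s$, and the second is nonincreasing. Hence the infimum $p_{iq}$ lies between these two bids. Award the units to the $k$ highest bids. Then $b_{iq}\ge b_{j,k+1-q}$ for $q\le q_i$, and $b_{iq}\le b_{j,k+1-q}$ for $q>q_i$. This gives (b). \qed

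\subsection{Proof of Theorem \ref{th:mod}}

Let $\|\cdot\|$ be the maximum norm. Let $\mathcal P$ be the set of price systems in which every $p_{iq}$ is nonnegative, vanishes at $\theta_{-i}=0$, and is $2L$-Lipschitz. It is complete under the metric
\[
D(p,\tilde p)=\max_{i,q}\ \sup_{\theta_{-i}\ne0}\frac{|p_{iq}(\theta_{-i})-\tilde p_{iq}(\theta_{-i})|}{\|\theta_{-i}\|}.
\]
Put $\lambda=2\varepsilon kL$. Then $\lambda\le\ell/4$, so $\lambda/(\ell-\lambda)\le1/3$.

\medskip\noindent{\sc Step 1.} We define a map $T:\mathcal P\to\mathcal P$. Fix $p\in\mathcal P$. Each bid rises with the bidder's own type at a rate in $[\ell,L]$ and is $\lambda$-Lipschitz in her rivals' types. Let $C_{iq}(\theta)$ be the $(k+1-q)$-th highest bid of $i$'s rivals. It is $\lambda$-Lipschitz in $\theta_i$ and $(L+\lambda)$-Lipschitz in $\theta_{-i}$, and $0\le C_{iq}\le L\|\theta_{-i}\|$.

Thus $b_{iq}-C_{iq}$ is nonpositive at $\theta_i=0$ and rises with $\theta_i$ at rate at least $\ell-\lambda$. It has a unique zero $\tau_{iq}(\theta_{-i})$, and $\tau_{iq}\le(L/\ell)\|\theta_{-i}\|$. Define
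\[
(Tp)_{iq}(\theta_{-i})=C_{iq}(\tau_{iq},\theta_{-i})=b_{iq}(\tau_{iq},\theta_{-i}).
\]
This function is nonnegative and vanishes at $0$. The threshold $\tau_{iq}$ has Lipschitz constant at most $(L+2\lambda)/(\ell-\lambda)$. So $(Tp)_{iq}$ has Lipschitz constant at most
\[
L+\lambda+\frac{\lambda(L+2\lambda)}{\ell-\lambda}\le\frac{7L}4.
\]
Hence $Tp\in\mathcal P$.

\medskip\noindent{\sc Step 2.} We show that $T$ is a contraction. Take $p,\tilde p\in\mathcal P$ and fix $\theta_{-i}$. For $\theta_i\le(L/\ell)\|\theta_{-i}\|$, corresponding bids under the two systems differ by at most
\[
\eta=\varepsilon k(L/\ell)\,D(p,\tilde p)\,\|\theta_{-i}\|\le D(p,\tilde p)\,\|\theta_{-i}\|/8.
\]
So the thresholds differ by at most $2\eta/(\ell-\lambda)$, and the new prices differ by at most $\eta+2\lambda\eta/(\ell-\lambda)\le5\eta/3$. Hence $D(Tp,T\tilde p)\le\frac5{24}D(p,\tilde p)$.

\medskip\noindent{\sc Step 3.} Take the fixed point of $T$, and award the units to the $k$ highest bids. If $q\le q_i$, then $b_{iq}\ge C_{iq}$. So $\theta_i\ge\tau_{iq}$, and $b_{iq}\ge p_{iq}$. If $q>q_i$, all three inequalities are reversed. This is (b). \qed

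\subsection{Proof of Theorem \ref{th:walk}}

\noindent{\sc Incentives.} The distribution of $\rho_i$ does not depend on $i$'s report. If type $\theta_i$ reports $s$, her utility is $\mathbb E[(\theta_i-\rho_i)\mathbf 1\{\rho_i<s\}]$. This is largest at $s=\theta_i$, where it is nonnegative. So the mechanism is DSIC and IR, and it pays no subsidy.

Call a bidder active if her type is positive. An inactive bidder gets nothing and pays nothing. A sole active bidder gets the whole good for free. The outcome is feasible and efficient if at most one bidder is active, so we assume from now on that at least two are.

\medskip\noindent{\sc Feasibility.} We reproduce the argument of \citet{Bernardi13}. For a nonempty proper subset $S$ of the active bidders, put $Z_S=\sum_{j\in S}Z_j$ and $\varphi(S)=\Pr(|Z_S|>|Z_{S^c}|)$. Ties have probability zero, so $\varphi(S)+\varphi(S^c)=1$.

Suppose $S_1,S_2,S_3$ are nonempty and partition the active bidders. The vectors $Z_{S_1},Z_{S_2},Z_{S_3}$ are independent and rotation invariant. Condition on their lengths. If the lengths form a triangle, then by the law of cosines $|Z_{S_1}|>|Z_{S_2}+Z_{S_3}|$ has probability equal to the angle opposite the first side, divided by $\pi$. The same holds for the other two sides, so the three probabilities sum to one. If the lengths do not form a triangle, the probabilities are $1,0,0$ in some order.

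Hence $\varphi(S_1)+\varphi(S_2)+\varphi(S_3)=1$, which gives $\varphi(S_1\cup S_2)=\varphi(S_1)+\varphi(S_2)$. By induction, for any active bidder $j$,
\[
\sum_ix_i=\varphi(\{j\})+\varphi(\{j\}^c)=1.
\]

\noindent{\sc Efficiency.} Fix an active bidder $i$, and put $W=|\sum_{j\ne i}Z_j|^2$. Integrating over $Y_i$ gives
\[
t_i^\gamma=\mathbb E\bigg[\int_{W/z_i}^\infty\Big(\frac Wy\Big)^{\gamma-1}\frac{y^{\gamma-1}e^{-y}}{\Gamma(\gamma)}\,dy\bigg]=\frac{\mathbb E\big[W^{\gamma-1}e^{-W/z_i}\big]}{\Gamma(\gamma)}.
\]
The vector $Z_i$ has the bounded continuous density
\[
f_i(w)=\frac{|w|^{2(\gamma-1)}e^{-|w|^2/z_i}}{\pi z_i^\gamma\,\Gamma(\gamma)},\qquad w\in\mathbb R^2.
\]
So $f(w)=\mathbb E f_i(w-\sum_{j\ne i}Z_j)$ is the continuous density of $\sum_jZ_j$, and it does not depend on $i$. Comparing the two displays, we get $t_i^\gamma=\pi z_i^\gamma f(0)$, where $f(0)>0$. Since $\theta_i=z_i^{\gamma-1}$, the number
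\[
p=\frac{\theta_i}{\gamma t_i^{\gamma-1}}=\frac1{\gamma\,(\pi f(0))^{(\gamma-1)/\gamma}}
\]
is the same for all active bidders.

If an active bidder weakly prefers $(x_i',t_i')$ to her outcome, then convexity gives
\[
\theta_i(x_i'-x_i)\ge(t_i')^\gamma-t_i^\gamma\ge\gamma t_i^{\gamma-1}(t_i'-t_i).
\]
So $t_i'-t_i\le p(x_i'-x_i)$, with strict inequality if her preference is strict. An inactive bidder cannot be made strictly better off. She is weakly better off only if $t_i'=0$, and then the same weak inequality holds.

Summing over bidders and using $\sum_ix_i'\le1=\sum_ix_i$, we obtain $\sum_it_i'\le\sum_it_i$, with strict inequality if any bidder gains. Hence there is no Pareto improvement. \qed

\end{document}
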